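\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Transformations of elliptic hypergeometric integrals\\
balanced up to a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Rains's transformations of elliptic hypergeometric integrals of
types $A$ and $BC$ to parameters that miss the balancing condition by an
arbitrary root of unity. The order of the root of unity determines the
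dimension of the transformed integral. In type $A$, with $F$ pairs of
parameters and a root of order $N$, we relate $A_{n-1}$ to $A_{NF-n-1}$; the
known transformation is the case $N=1$. Special cases give new elliptic beta
integrals. We also show that in type $A$, for $F\ge3$, this is the whole
range: if the balancing condition fails by any other factor, there is no
transformation of this shape.
\end{abstract}

\tableofcontents

\section{Introduction}

Rains \cite[Theorems 3.1 and 4.1]{R} proved two transformations between
elliptic hypergeometric integrals of different dimensions, one of type $BC$
and one of type $A$. They contain Spiridonov's elliptic beta integral \cite{S},
and Dolan and Osborn \cite{DO} recognized them as the equalities of
superconformal indices predicted by Seiberg duality. Rains and Spiridonov
\cite{RS} gave a second proof in type $BC$. Later generalizations change the
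integrand. Kels and Yamazaki \cite{KY1,KY2} pass to lens spaces. Many
conjectures with additional cross terms are collected in \cite{SV}; for
derivations and proofs of some of these, see \cite{BCPS,HRW}.

All of these identities assume a balancing condition, which fixes the product
of the parameters. Here we keep the integrands of \cite{R} and ask how far that
condition can be relaxed. For the $A_{n-1}$ integral with parameters
$t_1,\dots,t_F$ and $u_1,\dots,u_F$, write
\[
\prod_r t_ru_r=\epsilon\,(pq)^{F-n},
\]
and call $\epsilon$ the \emph{defect}. Rains's theorem concerns $\epsilon=1$,
and leads to $A_{F-n-1}$. We prove that if $\epsilon$ is a primitive $N$-th
root of unity, then the integral is an explicit multiple of an $A_{NF-n-1}$
integral of defect $\epsilon^{-1}$ (Theorem \ref{thm:A}). The same phenomenon
occurs in type $BC$ (Theorem \ref{thm:BC}). The simplest new case is the
evaluation
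\begin{equation}\label{eq:example}
\frac{(p;p)(q;q)}{2}\int
\frac{\Gamma(tz^{\pm1},uz^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}{2\pi\sqrt{-1}z}
=(1-\omega)\,\Gamma\Bigl(\frac{\omega}{pq},\omega,pq\omega,pqt^2,pqu^2\Bigr),
\end{equation}
where $\omega=pqtu$ is a primitive cube root of unity. The only previously
accessible defect that we know of is $-1$ in type $BC$, which is removed by
adjoining the parameter $-\sqrt{pq}$; the role of this sign is discussed in the
appendix of \cite{R}.

One would most like to dispense with the balancing condition altogether. In
type $A$ we show that this is impossible. For $F\ge3$, a transformation of
Rains's shape exists only if $\epsilon$ is a root of unity, even if any
dimension and any prefactor are allowed (Theorem \ref{thm:converse}). Our
results in type $BC$ are less complete in two ways. We do not prove a converse
there. Also, although we find the dependence on the parameters for every root
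of unity, we evaluate the overall constant only when the defect has odd order
and the number of parameters is even. This includes the balanced case.

As in \cite{R,RS}, we regard the integrals as determinants of univariate
integrals. The univariate integrands satisfy
\[
\Phi(p^lq^kz)\Phi(z)=\epsilon^{-kl}\Phi(p^lz)\Phi(q^kz).
\]
For $\epsilon=1$ this is the familiar factorization into a $p$-part and a
$q$-part. For a root of unity the factorization fails, but the matrix
$(\epsilon^{-kl})$ still has finite rank $N$. The univariate integrals then
fill out a matrix of size $NF$, and we show that its inverse is a matrix of the
same kind. This is an analogue of the twisted period relations of Cho and
Matsumoto \cite{CM} and of Tarasov's bilinear identity \cite{T}. Both
transformations then come from Jacobi's identity for complementary minors.

Section 2 proves the relation between univariate integrals. Sections 3 and 4
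treat types $A$ and $BC$, and section 5 treats the remaining defects. An
appendix contains a lemma on double contour integrals.

\medskip
\noindent{\bf Notation}

Let $0<|p|,|q|<1$, fix square roots of $p$ and $q$, and put
\[
\kappa=pq,\quad \varpi=(p;p)(q;q),\quad \Lambda=p^\Z q^\Z,\quad
\Lambda_+=\{p^iq^j:i,j\ge0\}.
\]
We use the functions
\[
\theta_p(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\qquad
\Gamma(x)=\Gamma(x;p,q)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
\]
Lists of arguments and $\pm$ signs stand for products. We have
$\theta_p(px)=\theta_p(1/x)=-x^{-1}\theta_p(x)$ and
\[
\Gamma(qx)=\theta_p(x)\Gamma(x),\qquad \Gamma(x)\Gamma(\kappa/x)=1,\qquad
\Gamma(x^{\pm1})^{-1}=\theta_p(x)\theta_q(1/x).
\]

Integrals are taken against $dz/2\pi\sqrt{-1}z$ and residues against $dz/z$, so
that $\Res_{z=u}\Gamma(u/z)=1/\varpi$. The poles of a factor $\Gamma(u/z)$ are
called \emph{inner}, and those of a factor $\Gamma(tz)$ \emph{outer}. Unless we
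say otherwise, a contour has winding number $1$ about $0$ and the inner poles,
and $0$ about the outer poles. Our identities are between meromorphic
functions. In proving them we may therefore assume that the parameters are
generic, that $p$ and $q$ are multiplicatively independent, and that $\Lambda$
is dense in $\C^*$. We write $\doteq$ for equality up to a nonzero constant
times a Laurent monomial in the variables and parameters.

Finally, put
\[
D_k(x)=\prod_{0\le i<j<k}(1-x^{j-i})
=\det_{0\le i,j<k}(x^{-ij})\prod_{0\le i<k}x^{i^2}.
\]
If $\epsilon$ is a primitive $N$-th root of unity, then
$\prod_{0<j<N}(1-\epsilon^j)=N$, and induction on $k$ gives
\begin{equation}\label{eq:D}
\frac{D_k(\epsilon)}{D_{N-k}(\epsilon^{-1})}=\frac{N^k}{D_N(\epsilon^{-1})},
\qquad 0\le k\le N.
\end{equation}

\section{The univariate integrals}

In this section $\epsilon$ is a primitive $N$-th root of unity,
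$\prod_{1\le r\le F}t_ru_r=\epsilon\kappa^{F-n}$, and $m=NF-n$. We assume that
the $2F$ cosets $u_r\Lambda$, $t_r^{-1}\Lambda$ are distinct. Put
\[
w(z)=\prod_r\Gamma(t_rz,u_r/z),\qquad
w'(z)=\prod_r\Gamma(\kappa/t_rz,\kappa^{1-N}z/u_r).
\]
With $x$ running over the $NF$ points $\kappa^ju_r$, $0\le j<N$, put
\[
Z_0=\prod_xx,\qquad B_p(z)=\prod_x\theta_p(x/z),\qquad
B_q(z)=\prod_x\theta_q(z/x).
\]
The reflection formula gives $ww'B_pB_q=1$.

For $\bi,\bj\in\Z^F$ and $v\in\{p,q\}$, obtain $w^v_{\bi\bj}$ from $w$ by
dividing the argument containing $t_r$ by $v^{i_r}$, and the argument
containing $u_r$ by $v^{j_r}$. Fix $a,b\in\C^*$, and define spaces of
meromorphic functions on $\C^*$ by
\begin{align*}
\cF_p(\bi,\bj)&=\{f: f(pz)=a(-pz)^{-n}f(z),\ fw/w^q_{\bi\bj}\text{ is holomorphic}\},\\
\cF_q(\bi,\bj)&=\{g: g(qz)=b(-z)^{-n}g(z),\ gw/w^p_{\bi\bj}\text{ is holomorphic}\}.
\end{align*}
Each is the space of sections of a line bundle of degree $n+\sum_r(i_r+j_r)$ on
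an elliptic curve. Its dimension is the degree if that is positive, and $0$ if
it is negative. Let $\cF_p$, $\cF_q$ be the unions over all $\bi,\bj$. Define
primed spaces in the same way from $w'$, $m$, $Z_0/a$, $Z_0/b$. The letters
$f,g,f',g'$ will denote elements of $\cF_p,\cF_q,\cF'_p,\cF'_q$ respectively.

The product $\Phi=fgw$ is a holomorphic multiple of a weight like $w$, with
parameters shifted by elements of $\Lambda$. Its poles are thus simple, the
inner ones lying in the cosets $u_r\Lambda$ and the outer ones in the cosets
$t_r^{-1}\Lambda$. For $\Phi'=f'g'w'$ the roles of the cosets are exchanged. Set
\[
M(f,g)=\int fgw,\qquad M'(f',g')=\int f'g'w'.
\]
We have
\begin{equation}\label{eq:twist}
\Phi(p^lq^kz)\Phi(z)=\epsilon^{-kl}\Phi(p^lz)\Phi(q^kz).
\end{equation}
It suffices to check this for $k=l=1$, where $f$, $g$, $w$ contribute $q^{-n}$,
$p^{-n}$, $\prod_r(\kappa/t_ru_r)$. Note that \eqref{eq:twist} does not require
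$\epsilon$ to be a root of unity. It holds for $\Phi'$ with $\epsilon$ inverted.

Define operators $\nabla$ on $\cF_p$ and $\cF_q$ by
\[
((\nabla f)gw)(z)=\Phi(q^Nz),\qquad (f(\nabla g)w)(z)=\Phi(p^Nz),
\]
and likewise on the primed spaces. Here $\nabla f$ is independent of $g$, and
has the same multiplier as $f$ because $\epsilon^N=1$. Thus $\nabla$ maps
$\cF(\bi,\bj)$ onto $\cF(\bi-N,\bj+N)$ and $\cF'(\bi,\bj)$ onto
$\cF'(\bi+N,\bj-N)$, where integers stand for constant vectors. Let
$H_p,H_q,H'_p,H'_q$ be the four cokernels of $1-\nabla$. Rescaling the
integration variable shows that $M$ and $M'$ descend to them.

\begin{lem}\label{lem:H}
The operator $1-\nabla$ is injective. The kernel of $\cF(\bi,\bj)\to H$ is
$(1-\nabla)\cF(\bi,\bj-N)$, and that of $\cF'(\bi,\bj)\to H'$ is
$(1-\nabla)\cF'(\bi-N,\bj)$. All four cokernels have dimension $NF$.
\end{lem}

\begin{proof}
A nonzero $f$ lies in $\cF(\bi,\bj)$ for a least index $(\bi,\bj)$. The least
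index of $\nabla f$ is $(\bi-N,\bj+N)$. The two differ in every coordinate, so
$f-\nabla f$ is nonzero, with least index $(\bi,\bj+N)$. This gives the kernel,
and shows that the image of $\cF(\bi,\bj)$ in $H$ has dimension $NF$ for all
large indices. The primed case is the same.
\end{proof}

If $f\in\cF_p(\bi,\bj)$ and $f'\in\cF'_p(\bi',\bj')$, then $ff'/B_p$ is an
elliptic function on $\C^*/p^\Z$. It has at most simple poles, at the points
\[
q^k/t_r\quad(-i'_r<k\le i_r),\qquad q^ku_r\quad(-j_r\le k<N+j'_r).
\]
Let $[f,f']$ be the sum of its residues at the points of the second kind. This
is minus the sum at the points of the first kind. Hence
\begin{equation}\label{eq:vanish}
[\nabla^kf,f']=0\quad\text{if}\quad \bi+\bi'\le kN\quad\text{or}\quad
\bj+\bj'\le-(k+1)N,
\end{equation}
and we may define
\[
J_p(f,f')=\sum_{k\in\Z}[\nabla^kf,f'].
\]
Since $\Phi\Phi'=(ff'/B_p)(gg'/B_q)$, we have $[\nabla f,\nabla f']=[f,f']$.
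Thus $J_p$ descends to $H_p\times H'_p$. Define $J_q$ on $H_q\times H'_q$ in
the same way.

\begin{thm}\label{thm:period}
The pairings $J_p$ and $J_q$ are perfect. If $g_\nu$, $g'_\nu$ are dual bases
for $J_q$, then
\begin{equation}\label{eq:period}
\sum_\nu M(f,g_\nu)M'(f',g'_\nu)=-N\,J_p(f,f').
\end{equation}
In particular, $M$ and $M'$ are perfect.
\end{thm}

\begin{proof}
We first construct the kernel $\sum g_\nu(z)g'_\nu(y)$. Choose $\bi,\bj$ with
$n+\sum(i_r+j_r)=0$, and put $g_0=w^p_{\bi\bj}/w$ and $g'_0=B_q/g_0$. Then
$g_0(qz)=b_0(-z)^{-n}g_0(z)$ for some $b_0$. Replacing $(i_1,j_1)$ by
$(i_1+1,j_1-1)$ changes the coset $b_0\Lambda$, so we may assume that
$\beta=b/b_0\notin q^\Z$. Let $Q(\lambda)$ be the multiple of
$\theta_q(\lambda/\beta)/\theta_q(\lambda)$ with residue $1$ at $\lambda=1$;
it satisfies $Q(q\lambda)=\beta Q(\lambda)$. Put
\[
\Phi_0=fg_0w,\qquad \Phi'_0=f'g'_0w',\qquad \rho(z)=\Phi_0(p^{-N}z)/\Phi_0(z).
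\]
The function $\rho\doteq w^p_{\bi+N,\bj-N}/w^p_{\bi\bj}$ is $q$-elliptic and
independent of $f$. Its zeros are simple, and modulo $q^\Z$ they form the set
\[
Y=\{p^lu_r:-j_r\le l<N-j_r\}.
\]
The function
\[
K(z,y)=Q(z/y)\,g_0(z)g'_0(y)\Bigl(\frac{\rho(z)}{\rho(y)}-1\Bigr)
\]
has no pole along $z/y\in q^\Z$, so it lies in
$\cF_q(\bi+N,\bj)\otimes\cF'_q(-\bi,-\bj)$.

Let $g'\in\cF'_q(-\bi,-\bj)$. Then $g'/g'_0$ has at most simple poles, at $Y$.
By \eqref{eq:vanish} and the residue theorem on $\C^*/q^\Z$,
\[
J_q(K(\cdot,y),g')=[K(\cdot,y),g']
=-g'_0(y)\sum_{x\in Y}\Res_{z=x}Q(z/y)\frac{g'(z)}{g'_0(z)}=g'(y).
\]
As $\cF'_q(-\bi,-\bj)$ has dimension $NF$, it follows that $J_q$ is perfect and
that $K=\sum g_\nu\otimes g'_\nu$ for a pair of dual bases. The same argument
shows that $J_p$ is perfect.

The left side of \eqref{eq:period} is therefore the double integral of
$\Psi=(fw)(z)K(z,y)(f'w')(y)$. Since $\Phi_0\Phi'_0=ff'/B_p$ is $p$-elliptic,
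\begin{equation}\label{eq:exact}
\Psi=Q(z/y)\bigl(\Phi_0(p^{-N}z)\Phi'_0(p^{-N}y)-\Phi_0(z)\Phi'_0(y)\bigr).
\end{equation}
Thus $\int\Psi(z,z/\lambda)=0$ for all but countably many $\lambda$. By Lemma
\ref{lem:double}, the double integral is minus the sum of the double residues
of $\Psi$ at the points $(x,x')\in u_r\Lambda\times u_s\Lambda$ with
$|x/x'|>\varrho$, for small $\varrho$. We group these by the ratio $x/x'$. If
the ratio is not in $q^\Z$, the group telescopes to $0$ by \eqref{eq:exact}.

Suppose then that $x=q^ex'$, with $x'=p^lq^ku_r$. Write
\[
\Psi=\bigl\{Q(z/y)(\rho(z)-\rho(y))\bigr\}\cdot\Phi_0(z)\cdot
\frac{\Phi'_0(y)}{\rho(y)}.
\]
The first factor is holomorphic at $(x,x')$, with value
$\beta^ex'\frac{d\rho}{dz}(x')$. The second has a pole only if $l\ge-j_r$, and
the third only if $l<N-j_r$; both poles are at most simple. So we may assume
that $x'$ is a zero of $\rho$. The double residue is then the residue at $y=x'$
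of
\[
\beta^e\Phi_0(q^ey)\Phi'_0(y)=\frac{\Phi(q^ey)}{\Phi(y)}\,
\frac{f(y)f'(y)}{B_p(y)}.
\]
By \eqref{eq:twist}, this function is multiplied by $\epsilon^{-e}$ under
$y\mapsto py$. The sum over $r$, $k$, and the $N$ consecutive values of $l$ is
therefore $N[\nabla^{e/N}f,f']$ if $N\mid e$, and $0$ otherwise. Summing over
$e$ gives \eqref{eq:period}.
\end{proof}

\begin{cor}\label{cor:jacobi}
Let $f'_\nu$, $g'_\nu$ be bases of $H'_p$, $H'_q$, and suppose that
$J_p(f_\mu,f'_\nu)=J_q(g_\mu,g'_\nu)=0$ for $\mu<\nu$. Then
\[
\det_{\mu,\nu\le k}M(f_\mu,g_\nu)\,\det_{\mu,\nu}M'(f'_\mu,g'_\nu)
=\det_{\mu,\nu>k}M'(f'_\mu,g'_\nu)
\prod_{\nu\le k}\bigl(-NJ_p(f_\nu,f'_\nu)J_q(g_\nu,g'_\nu)\bigr).
\]
\end{cor}

\begin{proof}
A triangular change reduces us to dual bases. Then $M=-N(M'^{\,T})^{-1}$ as
matrices, and this is Jacobi's formula for the minors of an inverse.
\end{proof}

\begin{cor}\label{cor:perp}
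If $n,m\ge1$, the spaces $\cF_p(0,0)$ and $\cF'_p(0,0)$ embed in $H_p$ and
$H'_p$, and each is the annihilator of the other. The same holds for $q$.
\end{cor}

\begin{proof}
They embed by Lemma \ref{lem:H}, are orthogonal by \eqref{eq:vanish}, and have
dimensions $n$ and $m$.
\end{proof}

\section{The $A_{n-1}\leftrightarrow A_{m-1}$ transformation}

For $n\ge1$ and $t,u\in(\C^*)^F$, define
\[
\Delta(z)=\frac{\prod_{1\le i\le n}\prod_r\Gamma(t_rz_i,u_r/z_i)}
{\prod_{i\ne j}\Gamma(z_i/z_j)},\qquad
I_{A_{n-1}}(Z|t;u)=\frac{\varpi^{n-1}}{n!}\int_{z_1\cdots z_n=Z}\Delta(z).
\]
The integral is over the unit torus when $|t_r|,|u_r|<1=|Z|$, and is continued
meromorphically. Its defect is $\epsilon=\kappa^{n-F}\prod_rt_ru_r$. We write
$c/t$ for the list $(c/t_1,\dots,c/t_F)$.

\begin{thm}\label{thm:A}
Suppose that the defect $\epsilon$ is a primitive $N$-th root of unity. Put
$m=NF-n$ and $Z_0=\kappa^{FN(N-1)/2}\prod_ru_r^N$. If $m\ge1$, then
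\[
I_{A_{n-1}}(Z|t;u)=\frac{N^n}{D_N(\epsilon^{-1})^F}
\prod_{\substack{1\le r,s\le F\\0\le j<N}}\Gamma(\kappa^jt_ru_s)\;
I_{A_{m-1}}\Bigl(\frac Z{Z_0}\Bigm|\frac\kappa t;\frac{\kappa^{1-N}}u\Bigr).
\]
If $m\le0$ and $NF>1$, the left side vanishes.
\end{thm}

\begin{rem}
Since $I_{A_{n-1}}(c^nZ|t;u)=I_{A_{n-1}}(Z|ct;u/c)$, the factor $Z_0$ can be
absorbed in the parameters. For $N=1$ this gives \cite[Theorem 4.1]{R}.
\end{rem}

For $m=1$ we obtain a beta integral for every root of unity.

\begin{cor}
If $NF\ge2$ and $\prod_rt_ru_r=\epsilon\kappa^{F+1-NF}$, then
\[
I_{A_{NF-2}}(1|t;u)=\frac{D_N(\epsilon)^F}{N}
\prod_{\substack{1\le r,s\le F\\0\le j<N}}\Gamma(\kappa^jt_ru_s)
\prod_r\Gamma\Bigl(\frac{\kappa}{t_rZ_0},\frac{\kappa^{1-N}Z_0}{u_r}\Bigr).
\]
\end{cor}

The case $N=3$, $F=1$ is \eqref{eq:example}.

We will show that the two integrals in the theorem are proportional as
functions of $Z$, and find the ratio by comparing one residue. Following
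\cite{R}, we decouple the variables with a test function:
\[
L_n(\phi|t;u)=\frac{\varpi^n}{n!}\int\phi(z_1\cdots z_n)\Delta(z),\qquad
\mu_k=L_n(Z^k|t;u),
\]
where all $n$ variables are now integrated. On the initial domain,
$\varpi I_{A_{n-1}}=I_++I_-$, with $I_+=\sum_{k\ge0}\mu_kZ^{-k}$ and
$I_-=\sum_{k<0}\mu_kZ^{-k}$.

Put $\phi_{ab}(Z)=\theta_p(a/Z)\theta_q(Z/b)$. If $f_i$, $g_i$ are bases of
$\cF_p(0,0)$, $\cF_q(0,0)$, the elliptic Vandermonde determinant gives
\begin{equation}\label{eq:vandermonde}
\det f_i(z_j)\,\det g_i(z_j)\prod_jw(z_j)=c\,\phi_{ab}(z_1\cdots z_n)\Delta(z)
\end{equation}
with $c\ne0$. Indeed, the two determinants are multiples of
$Z^{1-n}\theta_p(a/Z)\prod_{i<j}z_j\theta_p(z_i/z_j)$ and
$\theta_q(Z/b)\prod_{i<j}z_i\theta_q(z_j/z_i)$, since these are antisymmetric
and have the right multipliers. Integrating,
\begin{equation}\label{eq:heine}
\varpi^n\det M(f_i,g_j)=c\,L_n(\phi_{ab}|t;u).
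\end{equation}

For a composition $\bn=(n_1,\dots,n_F)$ of $n$ into nonnegative parts, put
$Z_\bn=\prod_r\prod_{0\le j<n_r}\kappa^ju_r$.

\begin{lem}\label{lem:poles}
Let the defect $\epsilon$ be arbitrary. The functions $I_\pm$ continue
meromorphically in $Z$ and the parameters. Suppose that the cosets
$u_r\Lambda$, $t_r^{-1}\Lambda$ are distinct, and that the cosets
$Z_\bn\Lambda$ are distinct. Then the poles of $I_+$ are simple and lie in
$\bigcup_\bn Z_\bn\Lambda_+$, and
\begin{equation}\label{eq:residue}
\Res_{Z=Z_\bn}I_+=\prod_rD_{n_r}(\epsilon)\prod_{r,s}
\frac{\prod_{0\le j<n_s}\Gamma(\kappa^jt_ru_s)}
{\prod_{1\le k\le n_r-n_s}\Gamma(\kappa^ku_r/u_s)},
\end{equation}
where empty products are $1$. The poles of $I_-$ are described by exchanging
$t$ and $u$ and inverting $Z$.
\end{lem}

\begin{proof}
For large $Z$, the function $I_+$ is the integral with test function
$(1-z_1\cdots z_n/Z)^{-1}$. Replace the contour by a circle of small radius
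$r$, together with residues at the finitely many inner poles outside it. The
cross terms of $\Delta$ are holomorphic, so no new poles arise. Terms with a
variable on the circle are holomorphic outside a disc of radius $O(r)$ in $Z$.
The other terms are multiples of $(1-z_1\cdots z_n/Z)^{-1}$, with each $z_i$ an
inner pole. All terms are meromorphic in the parameters, and letting $r\to0$
gives the continuation.

The cross terms vanish if two variables $p^lq^ku_r$ with the same $r$ share $k$
or share $l$. So if $n_r$ variables lie in $u_r\Lambda_+$, then
$z_1\cdots z_n\in Z_\bn\Lambda_+$. The product equals $Z_\bn$ exactly when these
variables are $p^{\pi_r(k)}q^ku_r$, $0\le k<n_r$, for permutations $\pi_r$. By
\eqref{eq:vandermonde} and \eqref{eq:twist}, such a term is
\[
\prod_r\sgn(\pi_r)\,\epsilon^{\sum_k(k^2-k\pi_r(k))}
\]
times the term in which every $\pi_r$ is the identity. These factors sum to
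$\prod_rD_{n_r}(\epsilon)$.

To compute the identity term, note that taking a residue at $u_s$ produces the
factor $\prod_r\Gamma(t_ru_s)\prod_{r\ne s}\Gamma(u_r/u_s)$, and replaces $u_s$
by $\kappa u_s$ in the remaining integrand. Induction on $n$ and the reflection
formula give the second product in \eqref{eq:residue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $m\ge1$. Put $\tilde L(\phi)=L_m(\phi(Z_0Z)|\kappa/t;\kappa^{1-N}/u)$.
After inverting the variables, this is the integral with weight $w'$ and test
function $\phi(Z_0/Z)$. Also
$\phi_{ab}(Z_0/Z)=(a/b)\phi_{Z_0/a,Z_0/b}(Z)$. By \eqref{eq:heine} and
Corollaries \ref{cor:jacobi} and \ref{cor:perp},
\[
L_n(\phi_{ab}|t;u)=R(a,b)\,\tilde L(\phi_{ab}).
\]
The bases can be chosen holomorphically near any $(a,b)$, so $R$ is locally
holomorphic. The Laurent coefficients of $\phi_{ab}$ in $a,b$ include nonzero
multiples of all powers of $Z$, and $\tilde L\ne0$ by Lemma \ref{lem:poles}.
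Thus $\tilde L(\phi_{ab})$ is not identically zero, and $R$ is a well-defined
holomorphic function on $(\C^*)^2$.

Since $\phi_{pa,b/q}=(b/a)\phi_{ab}$, we have $R(pa,b/q)=R(a,b)$. As $p$ and
$q$ are multiplicatively independent, the Laurent series of $R$ reduces to its
constant term. Hence
\begin{equation}\label{eq:L}
L_n(\phi|t;u)=R\,L_m(\phi(Z_0Z)|\kappa/t;\kappa^{1-N}/u)
\end{equation}
for every $\phi$ holomorphic on $\C^*$. Applying this to $I_+$ and $I_-$ gives
the transformation, with prefactor $R$.

To find $R$, choose $\bn$ with all $n_r\le N$. On the right side, $Z_\bn/Z_0$ is
the point attached to the composition $(N-n_r)_r$. Divide the two instances of
\eqref{eq:residue}. The denominators agree. The numerator on the right is
\[
\prod_{r,s}\prod_{0\le j<N-n_s}\Gamma(\kappa^{j+2-N}/t_ru_s)
=\prod_{r,s}\prod_{n_s\le j<N}\Gamma(\kappa^jt_ru_s)^{-1},
\]
and \eqref{eq:D} evaluates the remaining ratio. This gives the stated prefactor.

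If $m<0$, the determinant \eqref{eq:heine} vanishes because $\dim H_p<n$. If
$m=0$, it vanishes for $a\in Z_0p^\Z$ by Lemma \ref{lem:H}, since
$\cF_p(0,-N)$ then contains some $z^kB_p$. Likewise it vanishes for
$b\in Z_0q^\Z$. So $L_n(\phi_{ab}|t;u)/\phi_{ab}(Z_0)$ is holomorphic, hence
constant as above. Then $\mu_k=\mu_0Z_0^k$, and $I_++I_-=0$.
\end{proof}

\section{The $BC_n\leftrightarrow BC_m$ transformation}

For $n\ge0$ and any number $d$ of parameters, define
\[
I_{BC_n}(t_1,\dots,t_d)=\frac{\varpi^n}{2^nn!}\int
\frac{\prod_{i}\prod_r\Gamma(t_rz_i^{\pm1})}
{\prod_{i<j}\Gamma(z_i^{\pm1}z_j^{\pm1})\prod_i\Gamma(z_i^{\pm2})}.
\]
Its defect $\eta$ is defined by $\prod_rt_r=\eta\kappa^{d/2-n-1}$. Suppose that
$\eta$ is a root of unity, and let $N$ be the order of $\epsilon=\eta^2$. If
$N$ is odd, put
\[
S=\{\sigma=\pm1:(-\sigma)^d\eta^N=-1\},\quad \ell=\frac{Nd+|S|}2-2,\quad
\gamma(x)=\prod_{\sigma\in S}\Gamma(\sigma\kappa^{N/2}x).
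\]
If $N$ is even, put
\[
S=\{\pm p^{1/2},\pm q^{1/2}\},\qquad \ell=\frac{Nd}2-1,\qquad
\gamma(x)=\Gamma(\pm\kappa^{N/2}x)^{-1}.
\]
In both cases, let
\[
P(t)=\prod_{r<s}\prod_{0\le j<N}\Gamma(\kappa^jt_rt_s)\;
\prod_r\Bigl(\gamma(t_r)\prod_{\substack{0<j<N\\j\text{ odd}}}
\Gamma(\kappa^jt_r^2)\Bigr).
\]

\begin{thm}\label{thm:BC}
Let $d\ge2$, and let $n,m\ge0$ satisfy $n+m=\ell\ge1$. On the hypersurface
$\prod_rt_r=\eta\kappa^{d/2-n-1}$,
\begin{equation}\label{eq:BC}
I_{BC_n}(t)=C\,P(t)\,I_{BC_m}(\kappa^{1-N/2}/t,\,S),
\end{equation}
with $C\ne0$ independent of $t$. If $d$ is even and $\eta$ has odd order
$N=2h+1$, then $S$ is empty and
\begin{equation}\label{eq:C}
C=\xi^\nu N^{n+1-N}D_N(\eta^{-2})^{2-d/2},\qquad \xi=\eta^{h+1},\quad
\nu=\sum_{1\le k\le h}(4k-1)^2.
\end{equation}
\end{thm}

\begin{rem}
The elements of $S$ are adjoined as further parameters. Their poles cancel
against zeros of $\Gamma(z^{\pm2})^{-1}$, so they do not constrain the contour.
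For $d$ even and $\eta=1$ we recover \cite[Theorem 3.1]{R}.
\end{rem}

\begin{cor}
Let $\eta$ have odd order $N$, let $d=2F$, and suppose that $n=NF-2\ge1$. If
$\prod_rt_r=\eta\kappa^{F+1-NF}$, then
\[
I_{BC_n}(t)=\xi^\nu N^{N-1}D_N(\eta^2)^{F-2}\,P(t).
\]
\end{cor}

To prove the theorem we restrict section 2 to functions that are odd under
$z\mapsto1/z$. This shows that the ratio of the two sides is essentially
invariant under $p$- and $q$-shifts, which suffices, as in \cite{RS}. We then
find the constant from a special case in which both integrals become type $A$
integrals.

Let $\Theta_p^k$ be the $k$-dimensional space of holomorphic $\psi$ with
$\psi(1/z)=\psi(z)$ and $\psi(pz)=(pz^2)^{1-k}\psi(z)$. For any basis,
$\det\psi_i(z_j)$ is a nonzero multiple of
$\prod_{i<j}z_i^{-1}\theta_p(z_iz_j^{\pm1})$. Put $f_*=z\theta_p(z^{-2})$ and
$g_*=z^{-1}\theta_q(z^2)$; these are odd, and $f_*g_*=\Gamma(z^{\pm2})^{-1}$.
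With $w=\prod_r\Gamma(t_rz^{\pm1})$, the integral $I_{BC_n}$ is thus the
determinant of the form $\frac\varpi2\int fgw$ on
$f_*\Theta^n_p\times g_*\Theta^n_q$, in suitable bases.

We need a twisted version of a sign computed in the appendix of \cite{R}. Let
$f,g$ be odd, with multipliers $(pz^2)^{-n-1}$ and $(qz^2)^{-n-1}$. Let
$\sigma=\pm1$, $z=\sigma p^{i/2}$, and $j>0$. Passing from $q^{-j/2}z$ to
$q^{j/2}z$ multiplies $f$ by $-q^{-ij(n+1)}$, $g$ by $p^{-ij(n+1)}$, and the
factor of $w$ containing $t_r$ by
\[
\prod_{0\le k<j}\frac{\theta_p(t_rq^{k-j/2}z)}{\theta_p(t_rq^{k-j/2}/z)}
=(-\sigma t_r\kappa^{-1/2})^{-ij},
\]
provided that these theta functions are nonzero. So $\Phi=fgw$ satisfies
\begin{equation}\label{eq:sign}
\frac{\Phi(q^{j/2}z)}{\Phi(q^{-j/2}z)}\Big|_{z=\sigma p^{i/2}}
=-\bigl((-\sigma)^d\eta\bigr)^{-ij}.
\end{equation}

Now take $t$ generic on the hypersurface for $BC_0$, so that
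$\prod t_r=\eta\kappa^{d/2-1}$. Apply section 2 with $F=d$, $u=t$, $a=p$,
$b=1/q$, and with $2$ and $Nd-2$ in place of $n$ and $m$. Since $\ell\ge1$, we
have $Nd\ge4$, and the cosets $t_r^{\pm1}\Lambda$ are distinct. In the variable
$y=\kappa^{-N/2}z$,
\[
w'=\prod_r\Gamma(t'_ry^{\pm1}),\qquad t'_r=\kappa^{1-N/2}/t_r.
\]
Let $\iota$ act on $\cF_p$ and $\cF_q$ by $z\mapsto1/z$.

\begin{lem}\label{lem:odd}
There are involutions $\iota$ of $\cF'_p$ and $\cF'_q$ such that $M$, $M'$,
$J_p$, $J_q$ are all invariant. The odd part of $\cF'_p(0,0)$ is
$f'_*\Theta_p^\ell$, in the variable $y$, where $f'_*$ is independent of $t$ and
\[
f'_*\doteq\begin{cases}\theta_p(y^2)/\prod_{\sigma\in S}\theta_p(\sigma y),
&N\text{ odd},\\ \theta_p(\pm y),&N\text{ even}.\end{cases}
\]
This space maps isomorphically onto the odd part of $H'_p$. The same holds for
$q$, and we may take
$f'_*g'_*=\prod_{s\in S}\Gamma(sy^{\pm1})/\Gamma(y^{\pm2})$.
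\end{lem}

\begin{proof}
Put $z^*=\kappa^N/z$, corresponding to $y\mapsto1/y$. Define $\iota f'$ by
\begin{equation}\label{eq:iota}
\frac{\iota f\cdot\iota f'}{B_p}(z)=\frac{\nabla^{-1}f\cdot f'}{B_p}(z^*),
\end{equation}
and $\iota g'$ similarly. Since $w(q^{-N}z)/w(z)\doteq B_p(z)/B_p(z^*)$, this
says that $\iota f'(z)=\chi_p(z)f'(z^*)$ for a monomial $\chi_p$ independent of
$f$. Thus $\iota$ preserves the allowed poles, and it preserves the multiplier
because the right side of \eqref{eq:iota} is elliptic. Applying
\eqref{eq:iota} twice, with $\iota\nabla f=\nabla^{-1}\iota f$, gives
$\iota^2=1$.

Multiplying \eqref{eq:iota} by its analogue for $q$ gives $\chi_p\chi_q=1$.
Hence $M'$, like $M$, is invariant, and $\iota\nabla=\nabla^{-1}\iota$ on all
four spaces. The map $z\mapsto z^*$ exchanges the two kinds of poles and negates
$dz/z$, so
\begin{equation}\label{eq:bracket}
[\iota f,\iota f']=[\nabla^{-1}f,f'].
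\end{equation}
This gives the invariance of $J_p$.

The fixed points of $z\mapsto z^*$ on $\C^*/p^\Z$ are $\sigma p^{i/2}q^{N/2}$,
$i=0,1$. By \eqref{eq:iota} and \eqref{eq:sign}, at such a point
$\iota f'=((-\sigma)^d\eta)^{iN}f'$. Odd sections must vanish where this sign is
$+1$, and these points are exactly the zeros of the stated $f'_*$. (For even
$N$, note that $\eta^N=-1$.) After removing these zeros, we have a line bundle
of degree $2(\ell-1)$ on which $-\iota$ acts trivially at all four fixed points.
It is pulled back from the quotient $\mathbb P^1$, so its invariant sections
form a copy of $\Theta^\ell_p$. The power of $y$ in $f'_*$ is fixed by the
multiplier, which is independent of $t$. The formula for $f'_*g'_*$ holds up to
a monomial, and both sides are invariant under $y\mapsto1/y$.

Finally, $\cF_p(0,0)$ has degree $2$, so it has no nonzero odd element. By
Corollary \ref{cor:perp}, $\cF'_p(0,0)$ contains the whole odd part of $H'_p$.
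\end{proof}

\begin{proof}[Proof of \eqref{eq:BC}]
Choose indices $r_1,\dots,r_\ell$ and $s_1,\dots,s_\ell$, with repetition
allowed. Obtain $t^{(k)}$ from $t$ by dividing the parameters in positions
$r_1,\dots,r_k$ by $q$, and those in positions $s_1,\dots,s_k$ by $p$. Let
$w_k(z)$ and $w'_k(y)$ be the two weights after only the $k$ divisions by $q$.
The spaces
\[
W_k=(w_k/w)f_*\Theta_p^k,\qquad W'_k=(w'_k/w')f'_*\Theta_p^{\ell-k}
\]
are the odd parts of $\cF_p(\bi,\bi)$ and $\cF'_p(-\bi,-\bi)$, where $\bi$
counts the divisions. The $W_k$ increase, the $W'_k$ decrease, and
$J_p(W_k,W'_k)=0$ by \eqref{eq:vanish}.

Let $x_1,\dots,x_d$ be the parameters of $w_{k-1}$. Put $x=x_{r_k}$ and
$x'=\kappa^{1-N/2}/x$. Choose
\[
f_k=(w_k/w)f_*\psi\in W_k,\qquad f'_k=(w'_{k-1}/w')f'_*\psi'\in W'_{k-1},
\]
with $\psi(x/q)=\psi'(x')=1$. By \eqref{eq:vanish} and \eqref{eq:bracket},
\[
J_p(f_k,f'_k)=[f_k,f'_k]+[\nabla^{-1}f_k,f'_k]=2[f_k,f'_k].
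\]
The only pole of the first kind is at $z=q/x$, that is, $y=x'/p$. Hence
\[
J_p(f_k,f'_k)\doteq
\frac{f'_*(x')}{\prod_s\prod_{0\le j<N}\theta_p(q^{j-1}xx_s)}
\doteq\frac{P(x_1,\dots,x/q,\dots,x_d)}{P(x_1,\dots,x_d)}.
\]
For the second relation, the factors with $s\ne r_k$ match directly. The
factors $\Gamma(\kappa^jx^2)$ of $P$ account for those with $s=r_k$, except for
$\theta_p(q^{N-2}x^2)\doteq\theta_p(x'^2)$ when $N$ is odd. What is left is
$\gamma(x/q)/\gamma(x)$.

Define $g_k$, $g'_k$ in the same way from the $s_k$, and apply Corollary
\ref{cor:jacobi} to the odd parts, which is legitimate by Lemma \ref{lem:odd}.
Setting $z_k=x/q$ shows inductively that
\[
\det_{i,j\le k}\Bigl(\frac{f_iw}{f_*w_k}(z_j)\Bigr)\doteq
\prod_{i<j}z_i^{-1}\theta_p(z_iz_j^{\pm1}),
\]
with a factor independent of the $z_j$. The other three determinants behave in
the same way. Thus the minors in Corollary \ref{cor:jacobi} are our integrals, up
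to monomials in $t$. Writing $I'_m(t)=I_{BC_m}(\kappa^{1-N/2}/t,S)$, we obtain
\begin{equation}\label{eq:flag}
I_{BC_k}(t^{(k)})\doteq R(t)\,P(t^{(k)})\,I'_{\ell-k}(t^{(k)}),\qquad
R(t)=\frac1{P(t)I'_\ell(t)}.
\end{equation}
Here $I'_\ell(t)\ne0$ because $M'$ is perfect. We have also used that a
$p$-shift changes a $p$-theta function only by a monomial.

Take $k=\ell$, so that $R(t)\doteq I_{BC_\ell}(t^{(\ell)})/P(t^{(\ell)})$. Two
points $t$ related by $(t_r,t_s)\mapsto(qt_r,t_s/q)$ lead to a common
$t^{(\ell)}$, for suitable choices of indices. So this shift multiplies $R$ by a
monomial, as does the corresponding $p$-shift. The divisor of $R$ is then
invariant under a dense group, and hence empty. Thus $R\doteq e^G$ with $G$
holomorphic. Each shift changes $G$ by a constant, so its Laurent series is
constant, and $R\doteq1$. Now \eqref{eq:flag} with $k=n$ is \eqref{eq:BC} up to
a monomial in $t$. Both sides are symmetric in $t$, so the monomial may be taken
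to be constant.
\end{proof}

For the rest of the section, $d$ is even and $\eta$ has odd order $N=2h+1$; thus
$\xi^2=\eta$. We need two limits, of which the first extends
\cite[Lemma 3.5]{R}. For $k\le n$, put
\[
\cR_k=\prod_{0\le j<k}\Bigl(\Gamma(\kappa^{2j+1}t_1^2)
\prod_{r>1}\Gamma(\kappa^jt_1t_r,\kappa^{-j}t_r/t_1)\Bigr)\,
I_{BC_{n-k}}(\kappa^kt_1,t_2,\dots,t_d).
\]

\begin{lem}\label{lem:limits}
Suppose in each case that the contour is pinched only as a result of the stated
relation.
\begin{itemize}
\item[(a)] If $n\ge N$, then $I_{BC_n}-D_N(\epsilon)\cR_N$ has a pole of order
less than $N$ at $t_1t_2=\kappa^{1-N}$.
\item[(b)] If $n\ge h\ge1$ and $\alpha,\beta\in\{0,1\}$, there is a constant
$E_{\alpha\beta}$ such that $I_{BC_n}-E_{\alpha\beta}\cR_h$ has a pole of order
less than $h$ at $t_1=\kappa^{-h}p^{\alpha/2}q^{\beta/2}$. Moreover
$\prod_{\alpha,\beta}E_{\alpha\beta}=\xi^\nu N^{N-1}$.
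\end{itemize}
\end{lem}

\begin{proof}
Let $k=N$ in (a) and $k=h$ in (b). We claim that
\begin{equation}\label{eq:singular}
\frac12\int\Phi=\sum_{0\le l,l'<k}c_{ll'}\Res_{z=p^lq^{l'}t_1}\Phi+O(1)
\end{equation}
for constants $c_{ll'}$. Granting this, choose bases in which all but the first
$k$ functions $f$ vanish at the points $q^{l'}t_1$, and all but the first $k$
functions $g$ vanish at the points $p^lt_1$. Only the leading $k\times k$ block
is then singular, so the leading term of the determinant is the product of the
determinants of the two diagonal blocks.

If $(c_{ll'})$ were the identity matrix, this product would be the iterated
residue at $t_1,\kappa t_1,\dots,\kappa^{k-1}t_1$. That residue is $\cR_k$,
since a residue at $t_1$ produces
$\Gamma(\kappa t_1^2)\prod_{r>1}\Gamma(t_rt_1^{\pm1})$ and replaces $t_1$ by
$\kappa t_1$. In general, \eqref{eq:twist} shows that it is multiplied by
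$\det(c_{ll'}\epsilon^{-ll'})\prod_l\epsilon^{l^2}$.

In (a), the contour is pinched at the points $p^lq^{l'}t_1$, $0\le l,l'<N$, and
at their reciprocals. So \eqref{eq:singular} holds with $c_{ll'}=1$, and the
multiplier is $D_N(\epsilon)$.

In (b), it is pinched at the points $p^{i/2}q^{j/2}$ with $|i|\le2h-\alpha$,
$|j|\le2h-\beta$, and $(i,j)\equiv(\alpha,\beta)\bmod2$. Let $t_1$ be $e^\delta$
times its limit. Such a point contributes $A_{ij}/2\delta+O(1)$, where $A_{ij}$
is the coefficient of the double pole of the limiting $\Phi$, in the coordinate
$\log z$. We have $A_{ij}=0$ if $ij=0$, since $f_*g_*$ vanishes there. Otherwise
$A_{-i,-j}=A_{ij}$ by symmetry, and $A_{i,-j}=-\eta^{ij}A_{ij}$ by
\eqref{eq:sign}. So \eqref{eq:singular} holds with $c_{ll'}=1-\eta^{ij}$, where
$i=2h-\alpha-2l$ and $j=2h-\beta-2l'$. Up to row and column factors,
$\epsilon^{-ll'}$ is $\xi^{-ij}$. Hence
\[
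E_{\alpha\beta}=\det Y_{\alpha\beta}\prod_{1\le k\le h}
\xi^{(2k-\alpha)(2k-\beta)},\qquad Y_{\alpha\beta}=(\xi^{-ij}-\xi^{ij}).
\]
The substitutions $i\mapsto N-i$ and $j\mapsto N-j$ show that
$\det Y_{10}=\det Y_{01}=\pm\det Y_{00}$ and $\det Y_{11}=\det Y_{00}$.
Orthogonality of characters gives $Y_{00}^2=-N$. The four determinants thus have
product $N^{2h}$, and the exponents of $\xi$ add up to $\nu$.
\end{proof}

Put $S_0=\{1,p^{1/2},q^{1/2},\kappa^{1/2}\}$, so that
$\Gamma(x^2)=\prod_{s\in S_0}\Gamma(\pm sx)$. The next lemma is an elliptic
version of the relation between squares of random orthogonal matrices and random
unitary matrices \cite{Rpower}.

\begin{lem}\label{lem:square}
Let $\phi_0(Z)=\theta_{p^2}(p^{1/2}/Z)\theta_{q^2}(q^{1/2}Z)$. For each $n\ge1$
there is a constant $c_n\ne0$, depending only on $n,p,q$, such that
\[
I_{BC_n}(S_0,\pm x_1,\dots,\pm x_F)=c_nL_n(\phi_0((-1)^nZ)|x^2;x^2)
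\]
for all $F$ and $x$. Here $L_n$ is formed with $p^2,q^2$ in place of $p,q$.
\end{lem}

\begin{proof}
We have
$\prod_{s\in S_0}\Gamma(sz^{\pm1})/\Gamma(z^{\pm2})
=\theta_{\sqrt p}(-z)\theta_{\sqrt q}(-1/z)$. So the left side is a multiple of
the determinant of $\int fgW$ on
$\theta_{\sqrt p}(-z)\Theta_p^n\times\theta_{\sqrt q}(-1/z)\Theta_q^n$, where
$W=\prod_r\Gamma(x_r^2z^{\pm2};p^2,q^2)$.

These two spaces lie in the $2n$-dimensional spaces of holomorphic functions
with multipliers $p^{1/2-n}z^{-2n}$ and $q^{-1/2-n}z^{-2n}$. They are the fixed
spaces of the involutions $\tau f=zf(1/z)$ and $\tau g=z^{-1}g(1/z)$. These
anticommute with $z\mapsto-z$, so $1+\tau$ maps the functions of $z^2$
isomorphically onto the fixed spaces. For functions of $z^2$,
\[
\int(f+\tau f)(g+\tau g)W=2\int fgW,
\]
since the cross terms change sign under $z\mapsto-z$. By \eqref{eq:heine} in the
variable $z^2$, we obtain a multiple of $L_n(\phi_{ab})$, with
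$a=(-1)^np^{n+1/2}$ and $b=(-1)^nq^{-n-1/2}$. This test function is proportional
to $\phi_0(Z)$ for even $n$, and to $\phi_0(-1/Z)$ for odd $n$. Finally,
$L_n(\cdot|x^2;x^2)$ is invariant under $Z\mapsto1/Z$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:C}]
We first reduce to large dimensions. Suppose that \eqref{eq:BC} holds with the
constant \eqref{eq:C} for $(n+N,m,d+2)$, and let $t_1t_2\to\kappa^{1-N}$. The
first two parameters then drop out of the integral on the right, and out of the
integral in $\cR_N$. By reflection, the gamma factors of $\cR_N$ agree with the
factors of $P$ involving $t_1$ or $t_2$. Lemma \ref{lem:limits}(a) and
$D_N(\epsilon)D_N(\epsilon^{-1})=N^N$ thus give the claim for $(n,m,d)$. The
claim is also unchanged if the two sides are exchanged, as this inverts $\eta$,
$P$, and \eqref{eq:C}. We may therefore assume that $m\ge1$, that
$n_1=n-4h\ge1$, and that $d=2F+4$ with $F>m$. Note that $n_1+m=NF$.

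Let four of the parameters tend in turn to $\kappa^{-h}s$, $s\in S_0$, and let
the others be $\pm x_1,\dots,\pm x_F$. Then
$\prod x_r^2=(-1)^F\eta\kappa^{F-n_1}$. The parameters on the right of
\eqref{eq:BC} tend to $S_0$ and $\pm x'$, where $x'=\kappa^{1-N/2}/x$. On the
left we apply Lemma \ref{lem:limits}(b) four times; if $h=0$, no limit is needed.

Divide $P$ by the gamma factors from the four instances of $\cR_h$. The factors
involving a single $s\in S_0$ cancel. Each pair $s\ne s'$ leaves $\Gamma(ss')$,
and these six factors have product $1$. The factors involving both $S_0$ and
$x_r$ leave $\prod_{0\le j<N}\Gamma(\kappa^jx_r^2)^{(-1)^j}$. Including the
factors that involve only $x$, we get
\[
\xi^\nu N^{N-1}I_{BC_{n_1}}(S_0,\pm x)
=C\prod_{\substack{1\le r,s\le F\\0\le j<N}}
\Gamma(\kappa^{2j}x_r^2x_s^2;p^2,q^2)\;I_{BC_m}(S_0,\pm x').
\]
The last integral is not identically zero. Indeed, as $F>m$, we may let
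$p,q\to0$ with all $|x'_r|=|\kappa|^{(F-m)/2F}$. The integrand on the unit torus
then tends to $\prod_{i<j}|1-z_iz_j^{\pm1}|^2\prod_i|1+z_i|^2$.

Now apply Lemma \ref{lem:square} to both sides, and compare with \eqref{eq:L}
for the nomes $p^2,q^2$. There the defect is $\eta^2$, and
$Z_0=(-1)^F\kappa^{Nm}$. Rescaling the $m$ variables by $\kappa^{-N}$ turns the
right side of \eqref{eq:L} into $R\,L_m(\phi_0((-1)^mZ)|x'^2;x'^2)$, because
$n_1+m\equiv F\bmod2$. Hence
\[
C=\frac{c_{n_1}}{c_m}\,\xi^\nu N^{N-1}\frac{N^{n_1}}{D_N(\eta^{-2})^F}.
\]
For $N=1$ we have $C=1$ by \cite[Theorem 3.1]{R}, so $c_{n_1}=c_m$ for all
$n_1,m\ge1$. As these constants do not depend on $\eta$, \eqref{eq:C} follows.
\end{proof}

\section{Other defects}

In Theorem \ref{thm:A}, the transformed parameters can be written as $c/t$ and
$c'/u$, where $c$ and $c'$ depend only on $\prod t_r$ and $\prod u_r$. No other
defect admits such a transformation.

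\begin{thm}\label{thm:converse}
Let $p,q$ be multiplicatively independent, let $F\ge3$ and $n\ge1$, and fix
$T,U\in\C^*$. The following are equivalent.
\begin{itemize}
\item[(i)] The defect $\epsilon=\kappa^{n-F}TU$ is a root of unity.
\item[(ii)] There are $m\ge1$ and $c,c'\in\C^*$ such that, for generic $t,u$
with $\prod t_r=T$ and $\prod u_r=U$,
\[
I_{A_{n-1}}(Z|t;u)=R(t,u)\,I_{A_{m-1}}(Z|c/t;c'/u)
\]
for some number $R(t,u)$ independent of $Z$.
\end{itemize}
\end{thm}

\begin{rem}
The restriction on $F$ is necessary: for $F=2$, the choice $m=n$, $c=T$, $c'=U$
merely permutes the parameters.
\end{rem}

\begin{proof}
Theorem \ref{thm:A} shows that (i) implies (ii). Assume that (ii) holds and (i)
fails. Let $G\subset\C^*$ be the countable group generated by all roots of
$p,q,T,U,c,c'$. Choose $t,u$ so that $\prod t_r^{a_r}u_r^{b_r}\in G$ only when
both exponent vectors are constant. Say that a point of $G\prod u_r^{b_r}$ has
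\emph{type} $(b_r)\in\Z^F/\Z(1,\dots,1)$. In each integral below, poles of
nonzero type come only from $I_+$, so they are described by Lemma
\ref{lem:poles}.

No $D_k(\epsilon)$ vanishes. Hence the left side has a pole at $Z_\bn$ for every
nonconstant composition $\bn$ of $n$, and in particular a pole of type
$(n,0,\dots,0)$. The types occurring on the right are negatives of compositions
of $m$. It follows that $m\ge(F-1)n$.

Let $\epsilon'$ be the defect on the right. If $D_m(\epsilon')\ne0$, the right
side has a pole of type $(-m,0,\dots,0)$. This forces $n\ge(F-1)m$, which is
impossible. So $\epsilon'$ is a root of unity of some order $N<m$. Since the
right side is nonzero, Theorem \ref{thm:A} shows that $n'=NF-m\ge1$, and that
\[
I_{A_{n-1}}(Z|t;u)\ \propto\ I_{A_{n'-1}}(Z|vt;v'u)
\]
for constants $v,v'\in G$. The new integral has defect $1/\epsilon'$.

The pole of type $(n,0,\dots,0)$ shows that $n'\ge n$. As $n'<N(F-1)$, there is a
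composition $\bn$ of $n'$ with all parts at most $N$ and one part equal to $0$.
It gives a pole of the new integral, and so $n\ge n'$. Thus $n'=n$.

Now $Z_\bn$ and $v'^nZ_\bn$ are both poles, and by Lemma \ref{lem:poles} each
lies in $\Lambda_+$ times the other. Therefore $v'^n=1$. Exchanging $t$ and $u$
and inverting $Z$ gives $v^n=1$. Then $\epsilon=(vv')^{-F}/\epsilon'$ is a root
of unity, a contradiction.
\end{proof}

\section{Appendix: Double integrals}

Let $\Psi(z,y)$ be a finite sum of products $\phi(z)\phi'(y)$ of meromorphic
functions on $\C^*$ with simple poles. Suppose that in each variable the poles
are divided into inner ones, which form a bounded set, and outer ones, which are
bounded away from $0$. For all but countably many $\lambda$, the poles of
$\Psi(z,z/\lambda)$ inherit this division.

\begin{lem}\label{lem:double}
Suppose that $\int\Psi(z,z/\lambda)=0$ for all but countably many $\lambda$.
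Then for all sufficiently small $\varrho>0$ outside a countable set,
\[
\iint\Psi=-\sum_{|x/x'|>\varrho}\Res_{z=x}\Res_{y=x'}\Psi,
\]
where $x$ runs over the inner poles in $z$, and $x'$ over the outer poles in $y$.
\end{lem}

\begin{proof}
Write $\varrho=r/R$, with $r$ and $R$ generic, all outer poles in $z$ lying
outside $|z|=r$, and all inner poles in $y$ lying inside $|y|=R$. Let $\oint_r$
denote integration over a circle of radius $r$. Then
\begin{align*}
\iint\Psi={}&\oint_r\oint_R\Psi+\sum_{|x|>r}\oint_R\Res_x\Psi
-\sum_{|x'|<R}\oint_r\Res_{x'}\Psi\\
&-\sum_{|x|>r,\ |x'|<R}\Res_x\Res_{x'}\Psi.
\end{align*}
For $|\lambda|=\varrho$, move the contour of $\int\Psi(z,z/\lambda)$ to $|z|=r$.
This picks up the same poles $z=x$ and $z/\lambda=x'$. Averaging over $\lambda$
gives
\[
0=\oint_r\oint_R\Psi+\sum_{|x|>r}\oint_{|x|/\varrho}\Res_x\Psi
-\sum_{|x'|<R}\oint_{\varrho|x'|}\Res_{x'}\Psi.
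\]
Subtract the second equation from the first. What remains is minus the sum of
the double residues over three sets of pairs: those with $|x|>r$ and $|x'|<R$,
those with $R<|x'|<|x|/\varrho$, and those with $\varrho|x'|<|x|<r$. These sets
partition the pairs with $|x/x'|>\varrho$.
\end{proof}

\end{document}
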